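\documentclass{amsproc}

\usepackage{amssymb,amsmath}

\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\L{{\mathbb L}}
\def\Lhat{{\widehat{\L}}}
\def\A{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\T{{\mathcal T}}
\def\h{{\mathfrak h}}
\def\hhat{{\widehat{\h}}}
\def\fj{{\mathfrak j}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\G{{\Gamma}}
\def\Sp{{\mathrm{Sp}}}
\def\ar{{\mathrm{ar}}}
\def\lw{\langle\!\langle}
\def\rw{\rangle\!\rangle}

\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Tr{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
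\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\title[Galois Obstructions]{Galois Obstructions and Brackets of Symplectic
Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

A recurring problem in the study of mapping class groups is to understand the
derivations that are missed by the Johnson homomorphisms. The two oldest
families of such derivations have quite different origins. One is detected by
Morita's traces. The other comes from the absolute Galois group of $\Q$. Morita
conjectured that in higher genus the members of the second family are sums of
brackets and, more precisely, that they are obtained by bracketing members of
the first. In this paper we prove the first assertion and show that the
conjectured formula fails in every degree.

Suppose that $S$ is a compact oriented surface of genus $g\ge 3$ with one
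boundary component, and set $H=H_1(S)$. The Johnson homomorphisms take values in
the Lie algebra $\h^+=\bigoplus_{k\ge1}\h(k)$ of derivations of positive degree
of the free Lie algebra on $H$ that kill the symplectic element. Hain
\cite{hain:torelli} proved that their image $\m$ is the subalgebra generated by
$\h(1)$. If the mapping class group is replaced by the arithmetic fundamental
group of the moduli space of curves, one obtains a larger subalgebra $\m^\ar$.
It is an extension
$$
0\to\m\to\m^\ar\to\L(\sigma_3,\sigma_5,\sigma_7,\dots)\to0
$$
of a free Lie algebra whose generator $\sigma_m$ has degree $2m$. This
description grew out of a prediction of Oda. It combines work of Nakamura
\cite{nakamura}, Matsumoto \cite{matsumoto}, Ihara and Nakamura
\cite{ihara-nakamura} and Takao \cite{takao} with that of Hain and Matsumoto
\cite{hain-matsumoto} and Brown \cite{brown}. (Cf.\ \cite{hain:johnson}.) The
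elements of $\m^\ar$ that are not in $\m$ are called {\em Galois obstructions}.

For each odd $m\ge3$, Morita's trace \cite{morita:abelian} detects a copy of the
symmetric power $S^mH$ in $\h(m)$. In \cite{morita:problems}, Morita put forward
the expectation that the $\sigma_m$ lie in the commutator subalgebra of $\h^+$
in higher genus, and that they can be written down in terms of the traces. The
candidate for $\sigma_m$ is the image $\nu_m$ of a generator of the
one-dimensional space $(\Lambda^2S^mH)^{\Sp}$ under the bracket
$$
\Lambda^2S^mH\to\h(2m).
$$
(Cf.\ the discussion in \cite{hain:johnson}.) The first expectation is of
interest apart from the second. By a theorem of Kontsevich \cite{kontsevich},
$\sigma_m$ determines a class in $H^{2m-1}(\Out F_{m+1})$, the top cohomology
group of the outer automorphism group of a free group, and this class vanishes
exactly when $\sigma_m$ is stably a sum of brackets.

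In Section~\ref{sec:decomposable} we prove that
$$
\m^\ar(k)\subseteq[\h^+,\h^+]
\quad\text{whenever}\quad 3\le k\le2^{\lfloor g/2\rfloor+1}
$$
(Theorem~\ref{thm:decomposable}). Thus all Galois obstructions of degree $k$ are
sums of brackets as soon as the genus is about $2\log_2k$, and all of the
associated classes in the cohomology of $\Out F_n$ are zero. In large genus, the
cases $k=6$ and $k=10$ follow from the vanishing of $H^5(\Out F_4)$ and
$H^9(\Out F_6)$, which is due to Hatcher and Vogtmann \cite{hatcher-vogtmann}
and Ohashi \cite{ohashi}. We know of no earlier proof for the remaining
generators. One cannot argue by vanishing in general, as the top cohomology of
$\Out F_n$ is not always zero \cite{bartholdi,mss:abelian}.

The proof uses a maximally degenerate curve. There the Galois action breaks up
into pieces, each supported on one pair of pants. In Section~\ref{sec:pants} we
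show that such a piece is described by trees whose leaves are labelled by two
cuffs of the pants. In Section~\ref{sec:slides} we show that, by sliding one of
these cuffs over an unused handle, one can halve the number of leaves that carry
its label, modulo brackets. The halving comes from the surjectivity of a
nilpotent operator onto the positive weight spaces of an
$\mathfrak{sl}_2$-module. It accounts for the logarithm in the bound.

In Section~\ref{sec:morita} we turn to the candidates. We prove that
$$
\nu_m\notin\m^\ar\quad\text{for all odd }m\ge3\text{ and all }g\ge3,
$$
and that when $m\ge5$ this remains so after passing to the closed surface
(Theorem~\ref{thm:morita}). Galois obstructions normalize $\m$, and we show that
$\nu_m$ does not by computing with the trace of Enomoto and Satoh
\cite{enomoto-satoh}. The closest earlier work is that of Morita, Sakasai and
Suzuki \cite{mss:invariant}, who studied the first Galois obstruction as part of
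their computer-aided determination of $\h$ in degrees $\le6$. The case $m=3$ may
be implicit in their computations, and we claim no priority for it.

Three things are not settled here. We do not decide whether Galois obstructions
are sums of brackets when $g$ is fixed and $k$ is beyond the bound above. We do
not exclude a formula for $\sigma_m$ that involves the traces in some more
complicated way. And we make no assertion about $\nu_3$ on the closed surface.

\begin{convention}
A prime $\ell$ and an integer $g\ge3$ are fixed. All vector spaces, homology and
cohomology groups, and proalgebraic groups are over $F=\Q_\ell$. We do not
distinguish between a proalgebraic group and its group of $F$-points.
Derivations and automorphisms of completed Lie algebras are continuous.
\end{convention}

\section{Symplectic Derivations and Trees}
\label{sec:trees}

Let $H$ be a vector space with symplectic basis $a_1,b_1,\dots,a_g,b_g$, so that
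$\langle a_i,b_i\rangle=1$. Denote the free Lie algebra on $H$ by $\L$ and its
degree completion by $\Lhat$. Set
$$
\theta=\sum_{i=1}^g[a_i,b_i].
$$
For $k\ge0$, let $\h(k)$ be the space of derivations of $\L$ that raise degree
by $k$ and kill $\theta$. Thus $\h(0)$ is the Lie algebra of $\Sp(H)$. Set
$$
\h=\bigoplus_{k\ge0}\h(k),\quad \h^+=\bigoplus_{k\ge1}\h(k),\quad
\hhat=\prod_{k\ge0}\h(k),\quad \hhat^+=\prod_{k\ge1}\h(k).
$$

\subsection{Trees}

For a vector space $V$, let $\T(V)$ be the target of the universal symmetric
bilinear form $(u,v)$ on the free Lie algebra $\L(V)$ that satisfies
$([u,v],w)=(u,[v,w])$. It is spanned by planar trivalent trees whose leaves are
labelled by elements of $V$, and is graded by the number of leaves. Lie algebra
homomorphisms and derivations act on it. In particular, a tree whose leaves are
labelled by elements of $\Lhat$ defines an element of the degree completion of
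$\T(H)$.

If a leaf of a tree $T$ has label $v$, then by rooting $T$ at that leaf we can
write $T=(v,u)$ with $u$ a Lie monomial. When the labels belong to a basis, the
sum of these $u$ over all leaves with label $v$ is denoted by
$\partial T/\partial v$. For $T\in\T(H)$, define a derivation $D_T$ by
$$
D_T(a_i)=-\partial T/\partial b_i,\quad D_T(b_i)=\partial T/\partial a_i.
$$
The following is standard. (See \cite{kontsevich,conant-vogtmann}.)

\begin{proposition}
\label{prop:hamiltonian}
The map $T\mapsto D_T$ is an $\Sp(H)$-equivariant isomorphism from the span of
the trees with $k+2$ leaves onto $\h(k)$. If $E\in\h$, then
$[E,D_T]=D_{E(T)}$.
\end{proposition}

We call $T$ the {\em Hamiltonian} of $D_T$. If $T$ is homogeneous of degree $n$
in the letters $a_1,\dots,a_g$, then
\begin{equation}
\label{eqn:euler}
nT=\sum_i\big(a_i,D_T(b_i)\big).
\end{equation}

\subsection{Characters}

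\begin{definition}
A {\em character of degree $k\ge1$} is an $\Sp(H)$-invariant linear function
$\lambda:\h(k)\to F$ that vanishes on $\h(k)\cap[\h^+,\h^+]$.
\end{definition}

We extend $\lambda$ to $\hhat$ by projecting to $\h(k)$, and we write
$\lambda(T)$ for $\lambda(D_T)$. Invariance implies that $\lambda$ also kills
brackets with $\h(0)$. So
\begin{equation}
\label{eqn:character}
\lambda(E(T))=0
\end{equation}
for all $E\in\hhat$ and all $T$ in the completion of $\T(H)$. Since
$-1\in\Sp(H)$, all characters of odd degree are zero. Since $\lambda$ is
invariant under $a_i\mapsto ta_i$, $b_i\mapsto t^{-1}b_i$, it vanishes on every
$T$ that is homogeneous of degree $n$ in the $a_i$, unless $2n=k+2$.

\section{Geometric and Arithmetic Johnson Images}
\label{sec:images}

Suppose that $S$ is a compact oriented surface of genus $g$ with one boundary
component. Cut it along $g$ disjoint simple closed curves to obtain a disk with
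$2g$ holes. This gives the presentation
$$
\pi=\langle x_1,\dots,x_{2g},t_1,\dots,t_g :
x_{2i-1}=t_ix_{2i}^{-1}t_i^{-1}\rangle
$$
of its fundamental group, in which the boundary loop is
$\zeta=x_1x_2\cdots x_{2g}$. Denote the unipotent completion of the free group
$\pi$ by $\cP$ and its Lie algebra by $\p$. We identify $H$ with $H_1(S)$ in
such a way that $\theta$ is the leading term of $\log\zeta$.

Let $\A$ be the proalgebraic group of automorphisms of $\cP$ that fix $\zeta$,
and let $\A(k)$ be the subgroup that acts trivially modulo the $(k+1)$st term of
the lower central series. Taking leading terms defines the Johnson homomorphisms
$$
\tau_k:\A(k)\to\h(k),\quad k\ge1.
$$
They are equivariant for conjugation, and they take commutators to brackets.

Denote the mapping class group of $(S,\partial S)$ by $\G$. Let $\G^\ar$ be the
\'etale fundamental group, over $\Q(\mu_{\ell^\infty})$, of the moduli space of
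smooth projective curves of genus $g$ with a non-zero tangent vector. It is an
extension
\begin{equation}
\label{eqn:arithmetic}
1\to\widehat{\G}\to\G^\ar\to\Gal(\overline{\Q}/\Q(\mu_{\ell^\infty}))\to1,
\end{equation}
where $\widehat\G$ is the profinite completion of $\G$. Its action on the
pro-$\ell$ completion of $\pi$ fixes $\zeta$, and so defines a continuous
homomorphism $\G^\ar\to\A$. Let $\cG$ and $\cG^\ar$ be the Zariski closures of
the images of $\G$ and $\G^\ar$. By continuity, $\cG$ is also the Zariski
closure of the image of $\widehat\G$. It is therefore normal in $\cG^\ar$.
Define
$$
\m(k)=\tau_k\big(\cG\cap\A(k)\big),\quad
\m^\ar(k)=\tau_k\big(\cG^\ar\cap\A(k)\big),
$$
and denote their sums over $k\ge1$ by $\m$ and $\m^\ar$.

\begin{theorem}[Hain \cite{hain:torelli}; see also {\cite[\S6]{hain:relative}}]
\label{thm:hain}
The Lie algebra $\m$ is generated by $\m(1)=\h(1)$.
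\end{theorem}

\begin{lemma}
\label{lem:normal}
The group $\Sp(H)$ acts trivially on $\m^\ar/\m$, and
$[\h(1),\m^\ar]\subseteq\m$.
\end{lemma}

\begin{proof}
Suppose that $\phi\in\cG^\ar\cap\A(k)$ and $\gamma\in\cG$. Their commutator lies
in $\cG\cap\A(k)$, and its image under $\tau_k$ is
$\gamma\cdot\tau_k(\phi)-\tau_k(\phi)$. The first assertion follows, as the
image of $\G$ is Zariski dense in $\Sp(H)$. If $\gamma\in\A(1)$, the commutator
lies in $\cG\cap\A(k+1)$ and its image under $\tau_{k+1}$ is
$[\tau_1(\gamma),\tau_k(\phi)]$. This gives the second.
\end{proof}

\subsection{Integrating a Character}

By {\em symplectic coordinates} we mean free topological generators $a_i,b_i$ of
$\p$ such that $\log\zeta=\sum[a_i,b_i]$.\footnote{These are essentially the
symplectic expansions of Massuyeau \cite{massuyeau}. We construct some in the
proof of Proposition~\ref{prop:reduction}.} They identify $\p$ with $\Lhat$ and
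$\A$ with $\exp\hhat^+\rtimes\Sp(H)$. For a character $\lambda$ of degree $k$,
define
$$
\chi_\lambda:\A\to F,\quad \chi_\lambda(e^Ds)=\lambda(D),
\quad D\in\hhat^+,\ s\in\Sp(H).
$$

\begin{proposition}
\label{prop:chi}
The function $\chi_\lambda$ is a homomorphism of proalgebraic groups with
differential $\lambda$. It does not depend on the coordinates, it equals
$\lambda\circ\tau_k$ on $\A(k)$, and it vanishes on $\cG$.
\end{proposition}

\begin{proof}
It is a homomorphism by the Baker--Campbell--Hausdorff formula and the
invariance of $\lambda$. Two systems of coordinates differ by an element of
$\A$, so a change of coordinates composes $\chi_\lambda$ with an inner
automorphism. This does not change it. The formula on $\A(k)$ is clear. Finally,
$\G$ is perfect when $g\ge3$ (see \cite{korkmaz}), so $\chi_\lambda$ vanishes on
$\G$ and on its Zariski closure.
\end{proof}

\section{Pants Decompositions and Galois Actions}
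\label{sec:pants}

Set $y_j=x_1\cdots x_j$. The $g$ curves along which we cut $S$, together with
simple closed curves representing $y_2,\dots,y_{2g-1}$, decompose $S$ into pairs
of pants $P_2,\dots,P_{2g}$. The cuffs of $P_j$ are $y_{j-1}$, $x_j$ and $y_j$.
Let $\cP_j$ be the closed subgroup of $\cP$ generated by $y_{j-1}$ and $x_j$.

\begin{definition}
An element $\phi$ of $\A$ is {\em supported on $P_j$} if there are
$f,f'\in\cP_j$ such that
\begin{equation}
\label{eqn:supported}
\phi(x_i)=f_ix_if_i^{-1},\quad \phi(t_i)=f_{2i-1}t_if_{2i}^{-1},
\end{equation}
where $f_i=f$ when $i<j$, $f_j=f'$, and $f_i=1$ when $i>j$.
\end{definition}

Such a $\phi$ preserves $\cP_j$. It fixes $y_j$, because it fixes $\zeta$ and
$x_{j+1},\dots,x_{2g}$. The only fact about the Galois action that we need is
the following.

\begin{theorem}[Ihara--Nakamura \cite{ihara-nakamura}]
\label{thm:ihara-nakamura}
The extension (\ref{eqn:arithmetic}) has a section such that every element of
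its image acts on $\cP$ as a product $\phi_2\cdots\phi_{2g}$, where $\phi_j$ is
supported on $P_j$.
\end{theorem}

We indicate how their result takes this form. The pants decomposition is the
topological type of a maximally degenerate stable pointed curve over $\Q$. Ihara
and Nakamura smooth this curve over $\Q[[q]]$. The section is given by the
action of the Galois group on the coefficients of Puiseux series in $q$. They
show that the fundamental groupoid of the generic fiber is obtained, compatibly
with the Galois action, by glueing the groupoids of the components
$\P^1-\{0,1,\infty\}$ at their tangential base points. A Galois element with
trivial $\ell$-adic cyclotomic character fixes the boundary loops in the
pro-$\ell$ groupoid of each $P_j$. Its action on that groupoid therefore extends
by the identity over the other pairs of pants. This extension is $\phi_j$. It
multiplies the two paths in $P_j$ from the cuff $y_j$ to the cuffs $y_{j-1}$ and
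$x_j$ by loops $f$ and $f'$, and this is (\ref{eqn:supported}).

\subsection{The Trees of a Pair of Pants}

Set $z_i=\ad(b_i)$ and define $X_1,\dots,X_{2g}\in\Lhat$ by
\begin{equation}
\label{eqn:cuffs}
X_{2i}=\frac{z_i}{e^{z_i}-1}\,a_i,\quad X_{2i-1}=-e^{z_i}X_{2i}.
\end{equation}
This substitution is familiar from the Tate curve and from the theory of
elliptic associators \cite{enriquez}; see also \cite{akkn}. Note that
$X_{2i-1}+X_{2i}=[a_i,b_i]$, so that $\sum X_i=\theta$.

From here until the end of Section~\ref{sec:slides}, fix $j$ with $2\le j\le2g$,
and set
$$
X=X_j,\quad Y=X_1+\dots+X_{j-1}.
$$
The elements $z_i^ra_i$ ($r\ge0$) freely generate a subalgebra of $\L$, by
Lazard elimination. Since $X$ and $Y$ are linearly independent combinations of
these, they freely generate a closed subalgebra $\Lhat(X,Y)$ of $\Lhat$.

\begin{lemma}
\label{lem:straighten}
If $g_1,\dots,g_r$ are elements of a prounipotent group, then there are
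$c_1,\dots,c_r$ in the closed subgroup that they generate such that
$$
\log(g_1\cdots g_r)=\sum_i\Ad(c_i)\log g_i.
$$
\end{lemma}

\begin{proof}
We may assume that the $v_i=\log g_i$ are free generators. With $c_i=1$ the two
sides agree in degree 1. If they agree in degrees $<n$, where $n\ge2$, then
their difference in degree $n$ has the form $\sum[w_i,v_i]$ with $w_i$ of degree
$n-1$. Replace $c_i$ by $e^{w_i}c_i$, and pass to the limit.
\end{proof}

\begin{proposition}
\label{prop:reduction}
Suppose that the character $\lambda$ vanishes on all trees whose leaves are
labelled by $X$ and $Y$. Then $\chi_\lambda(\phi)=0$ for every $\phi$ that is
supported on $P_j$.
\end{proposition}

\begin{proof}
We first construct coordinates adapted to $P_j$. Apply
Lemma~\ref{lem:straighten} three times to write
\begin{align*}
\log y_{j-1}&=\sum_{i<j}\Ad(d_i)\log x_i,\\
\log y_j&=\Ad(p)\log y_{j-1}+\Ad(p')\log x_j,\\
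\log\zeta&=\Ad(q)\log y_j+\sum_{i>j}\Ad(d_i)\log x_i.
\end{align*}
Set $c_i=qpd_i$ when $i<j$, $c_j=qp'$, and $c_i=d_i$ when $i>j$. Define elements
of $\p$ by
$$
X_i=\Ad(c_i)\log x_i,\quad b_i=\log\big(c_{2i-1}t_ic_{2i}^{-1}\big),\quad
a_i=\frac{e^{z_i}-1}{z_i}\,X_{2i}.
$$
The relations in $\pi$ imply that (\ref{eqn:cuffs}) holds. Hence
$\sum[a_i,b_i]=\sum X_i=\log\zeta$. In homology, $a_i$ is the class of $x_{2i}$,
and $b_i$ is congruent to the class of $t_i$ modulo the span of $a_1,\dots,a_g$.
So the $a_i,b_i$ are symplectic coordinates. We use them to compute
$\chi_\lambda$. In these coordinates, $\Lhat(X,Y)$ is the Lie algebra of
$q\cP_jq^{-1}$.

Set $h_i=\phi(c_i)f_ic_i^{-1}$. Then (\ref{eqn:supported}) gives
\begin{equation}
\label{eqn:normal-form}
\phi(X_i)=\Ad(h_i)X_i,\quad \phi(e^{b_i})=h_{2i-1}e^{b_i}h_{2i}^{-1}.
\end{equation}
Now $\phi(d_i)=fd_if^{-1}$ when $i<j$, while $\phi$ fixes $q$ and the $d_i$ with
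$i>j$. It follows that $h_i=h$ when $i<j$, that $h_j=h'$, and that $h_i=1$ when
$i>j$, where
$$
h=q\,\phi(p)fp^{-1}q^{-1},\quad h'=q\,\phi(p')f'(p')^{-1}q^{-1}.
$$
Both lie in $\exp\Lhat(X,Y)$. Since $\phi$ fixes $\theta$,
\begin{equation}
\label{eqn:special}
\Ad(h)Y+\Ad(h')X=Y+X.
\end{equation}

Let $\cS$ be the set of all pairs $(h,h')$ in $\exp\Lhat(X,Y)$ that satisfy
(\ref{eqn:special}). Each pair defines an element $\psi$ of $\A$ by the formulas
(\ref{eqn:normal-form}). Indeed, the $X_{2i}$ and $b_i$ are free generators, and
the formula for $X_{2i-1}$ follows from the others. The product
$$
(h,h')(\tilde h,\tilde h')=\big(\psi(\tilde h)h,\psi(\tilde h')h'\big)
$$
makes $\cS$ a prounipotent group, and $\cS\to\A$ is a homomorphism whose image
contains $\phi$. So it suffices to prove that $\lambda$ vanishes on the image of
the Lie algebra of $\cS$.

This Lie algebra consists of the pairs $u,u'\in\Lhat(X,Y)$ with
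$[u,Y]+[u',X]=0$. By continuity, we may assume that $u$ and $u'$ are homogeneous
of degree $n-1\ge1$ in $X$ and $Y$. Set $u_i=u$ when $i<j$, $u_j=u'$, and
$u_i=0$ when $i>j$. The corresponding $D\in\hhat$ satisfies
$$
D(X_i)=[u_i,X_i],\quad D(e^{b_i})=u_{2i-1}e^{b_i}-e^{b_i}u_{2i}.
$$
By the formula for the derivative of the exponential, the second equation says
that
$$
D(b_i)=\frac{z_i}{e^{z_i}-1}\big(u_{2i-1}-e^{z_i}u_{2i}\big).
$$
Thus $D$ raises the degree in the letters $a_1,\dots,a_g$ by $n-1$, and its
Hamiltonian $T$ has degree $n$ in these letters. The operator $z_i$ is skew for
the form $(\ ,\ )$, and $-z/(e^{-z}-1)=ze^z/(e^z-1)$. Therefore
\begin{align*}
\big(a_i,D(b_i)\big)&=\big(e^{z_i}X_{2i},\,u_{2i-1}-e^{z_i}u_{2i}\big)\\
&=-(X_{2i-1},u_{2i-1})-(X_{2i},u_{2i}).
\end{align*}
Summing over $i$ and using (\ref{eqn:euler}), we obtain
$$
nT=-(Y,u)-(X,u').
$$
The right hand side is a linear combination of trees labelled by $X$ and $Y$. So
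$\lambda(D)=0$.
\end{proof}

\section{Handle Slides}
\label{sec:slides}

Set $i=\lceil j/2\rceil$, so that $X$ is one of $X_{2i-1}$, $X_{2i}$. Denote the
other by $X'$. The derivation in the next lemma is an infinitesimal version of
sliding one foot of the $i$th handle over the $r$th handle.

\begin{lemma}
\label{lem:slide}
For each $r\ne i$ there is $E_r\in\hhat$ such that
$$
E_r(a_r)=X,\quad E_r(X)=[b_r,X],\quad E_r(b_r)=E_r(X')=0,
$$
and such that $E_r(a_s)=E_r(b_s)=0$ whenever $s\notin\{i,r\}$.
\end{lemma}

\begin{proof}
The elements $X'$, $b_i$ and the $a_s,b_s$ with $s\ne i$ freely generate
$\Lhat$. The statement prescribes $E_r$ on all of them except $b_i$. Since the
derivative of the exponential is invertible, we may prescribe $E_r(e^{b_i})$
instead of $E_r(b_i)$. If $j$ is odd, then $X=-e^{b_i}X'e^{-b_i}$ and we set
$E_r(e^{b_i})=b_re^{b_i}$. If $j$ is even, then $X=-e^{-b_i}X'e^{b_i}$ and we
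set $E_r(e^{b_i})=-e^{b_i}b_r$. In both cases $E_r(X)=[b_r,X]$. Finally,
$$
E_r(\theta)=E_r\big(X+X'+[a_r,b_r]\big)=[b_r,X]+[X,b_r]=0.
$$
\end{proof}

\begin{lemma}[Halving Lemma]
\label{lem:halving}
Suppose that $R$ is a set of $d\ge1$ indices different from $i$, and that
$Z_1,\dots,Z_t\in\Lhat$ are killed by $E_r$ for every $r\in R$. Suppose that $T$
is a tree with $N$ leaves labelled by $X$, whose other leaves are labelled by
elements of $\{Z_1,\dots,Z_t\}$. If $1\le N<2^d$, then every character vanishes
on $T$.
\end{lemma}

\begin{proof}
Choose $r\in R$. If $N=1$, then $T=E_r(T')$, where $T'$ is obtained by changing
the label $X$ to $a_r$. The assertion then follows from (\ref{eqn:character}).
In particular, the lemma holds when $d=1$. We proceed by induction on $d$ and
assume that $N\ge2$.

For the moment, regard $X,a_r,b_r,Z_1,\dots,Z_t$ as independent symbols. Let
$V_p$ be the span of the trees in these symbols with $p$ leaves labelled $X$ and
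$N-p$ leaves labelled $a_r$. Consider the two derivations
$$
E':a_r\mapsto X\quad\text{and}\quad E'':X\mapsto[b_r,X],
$$
each of which kills all other symbols. Then $E'V_{p-1}\subseteq V_p$ and
$E''V_{p-1}\subseteq V_{p-1}$.

The group $\mathrm{SL}_2$ acts on $\bigoplus_pV_p$ through its action on the
span of $X$ and $a_r$, and this representation is a sum of finite dimensional
ones. The raising operator is $E'$, and $V_p$ is the weight space of weight
$2p-N$. Hence $E':V_{p-1}\to V_p$ is surjective when $p>N/2$. So
$$
V_p\subseteq(E'+E'')V_{p-1}+V_{p-1}\quad\text{when }p>N/2.
$$
Starting from $T\in V_N$ and using this repeatedly, we find that
$$
T=(E'+E'')T'+T'',\quad T''\in V_{\lfloor N/2\rfloor}.
$$

Now give the symbols their values in $\Lhat$. By Lemma~\ref{lem:slide}, this
turns $E'+E''$ into $E_r$. So $\lambda(T)=\lambda(T'')$ for every character
$\lambda$. Each tree in $T''$ has $\lfloor N/2\rfloor$ leaves labelled $X$, and
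$1\le\lfloor N/2\rfloor<2^{d-1}$. Its other labels belong to
$\{a_r,b_r,Z_1,\dots,Z_t\}$, and these are killed by $E_s$ for all
$s\in R-\{r\}$. By induction, $\lambda(T'')=0$.
\end{proof}

\begin{corollary}
\label{cor:vanishing}
If $3\le k\le2^{\lfloor g/2\rfloor+1}$, then every character of degree $k$
vanishes on all trees whose leaves are labelled by $X$ and $Y$.
\end{corollary}

\begin{proof}
If $r>i$, then $E_r$ kills $Y=\sum_{s<j}X_s$. If $r<i$, then $E_r$ kills
$X+Y=\theta-\sum_{s>j}X_s$. One of these two sets of indices has at least
$\lfloor g/2\rfloor$ elements. Call it $R$, and let $Z$ be the corresponding
element, $Y$ or $X+Y$. By multilinearity it is enough to consider a tree $T$
whose leaves are labelled by $X$ and $Z$.

Suppose that $T$ has $n$ leaves, of which $N$ are labelled $X$. Both $X$ and $Z$
are linear in $a_1,\dots,a_g$, so we may assume that $2n=k+2$. Then $n\ge3$. A
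Lie monomial of degree $\ge2$ in one variable is zero, so $T=0$ unless each
label occurs at least twice. We may therefore assume that
$$
2\le N\le n-2=k/2-1<2^{\lfloor g/2\rfloor},
$$
and the Halving Lemma applies.
\end{proof}

\section{Decomposability of Galois Obstructions}
\label{sec:decomposable}

\begin{theorem}
\label{thm:decomposable}
If $g\ge3$ and $3\le k\le2^{\lfloor g/2\rfloor+1}$, then
$\m^\ar(k)\subseteq[\h^+,\h^+]$.
\end{theorem}

\begin{proof}
Suppose that $\lambda$ is a character of degree $k$. By
Corollary~\ref{cor:vanishing} and Proposition~\ref{prop:reduction},
$\chi_\lambda$ vanishes on every automorphism that is supported on one of the
$P_j$. It therefore vanishes on the image of the section in
Theorem~\ref{thm:ihara-nakamura}. By Proposition~\ref{prop:chi}, it also
vanishes on the image of $\widehat\G$. So it vanishes on the image of $\G^\ar$,
and hence on $\cG^\ar$. Restricting to $\A(k)$, we see that $\lambda$ vanishes
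on $\m^\ar(k)$.

Let $Q$ be the degree $k$ part of $H_1(\h^+)=\h^+/[\h^+,\h^+]$. By
Theorem~\ref{thm:hain}, the image of $\m(k)$ in $Q$ is zero. By
Lemma~\ref{lem:normal}, the image of $\m^\ar(k)$ consists of invariant vectors.
Since $Q$ is a semisimple $\Sp(H)$-module, each non-zero invariant vector is
detected by an invariant linear function on $Q$, that is, by a character. So the
image of $\m^\ar(k)$ is zero.
\end{proof}

Kontsevich's theorem \cite{kontsevich,conant-vogtmann} identifies the invariant
part of $H_1(\h^+)$ in degree $2n-2$ with $H^{2n-3}(\Out F_n)$ when $g$ is large
compared with $n$. In this way each element of $\m^\ar(2n-2)$ determines a
cohomology class of $\Out F_n$.

\begin{corollary}
For all $n\ge3$, the class in $H^{2n-3}(\Out F_n)$ of every Galois obstruction
of degree $2n-2$ is zero. $\Box$
\end{corollary}

\section{Traces}
\label{sec:traces}

Let $U$ be the tensor algebra on $H$. Derivations of $\L$ extend to $U$ and act
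on the space $|U|=U/[U,U]$, which has the cyclic words in the $a_i,b_i$ as a
basis. Denote the image of $w\in U$ in $|U|$ by $|w|$. For $w$ without constant
term, define $\partial_vw$ by $w=\sum_v(\partial_vw)v$, where $v$ runs over the
basis of $H$. The {\em trace} of $D\in\h^+$ is
$$
\Tr D=\sum_v|\partial_vD(v)|.
$$
This is the refinement of Morita's trace that was introduced by Enomoto and
Satoh. The first lemma is theirs \cite{enomoto-satoh}; we include the short
proof.

\begin{lemma}
\label{lem:cocycle}
If $D\in\h^+$ and $\eta\in\h(1)$, then $\Tr[\eta,D]=\eta(\Tr D)$. The trace
vanishes on $\m(k)$ when $k\ge2$.
\end{lemma}

\begin{proof}
Let $J(D)$ be the matrix whose $(v,w)$ entry is $\partial_wD(v)$. The Leibniz
rule gives $J([D,E])=D(J(E))-E(J(D))+J(E)J(D)-J(D)J(E)$. Hence
\begin{equation}
\label{eqn:cocycle}
\Tr[D,E]=D(\Tr E)-E(\Tr D).
\end{equation}
Now $\Tr\eta\in|H|$, and $\h^+$ kills $|H|$ because Lie elements of degree
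$\ge2$ are sums of commutators. This proves the first assertion. The second
follows from it and Theorem~\ref{thm:hain} by induction on $k$.
\end{proof}

Let $I=U\theta U$. Let $\fj$ be the ideal of $\h^+$ that consists of the
derivations that induce an inner derivation of $\L/(\theta)$. The Johnson
homomorphisms of the closed surface take values in $\h^+/\fj$.

\begin{lemma}
\label{lem:closed}
If $D\in\fj$ has degree $k\ge2$, then $\Tr D\in|I|$.
\end{lemma}

\begin{proof}
Extend $\ad$ to an action of $U$ on $\L$. We can write $D=\ad(u)+D'$, where
$u\in\L$ has degree $k$ and $D'(v)=\ad(w_v)\theta$ for some $w_v\in U$. A direct
calculation gives $\sum_v|\partial_v[u,v]|=(2g-1)|u|$, and $|u|=0$. Induction on
the degree of $w$ shows that
\begin{equation}
\label{eqn:fox}
\partial_v\big(\ad(w)\theta\big)\equiv w\,\partial_v\theta\bmod I.
\end{equation}
The equation $D\theta=0$ says that $\ad(w)\theta=0$, where
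$$
w=u+\sum_i(a_iw_{b_i}-b_iw_{a_i}).
$$
Since $\partial_{b_i}\theta=a_i$, it follows from (\ref{eqn:fox}) that
$wa_1\in I$. The ring $U/I$ is an enveloping algebra, and hence a domain. So
$w\in I$. Using (\ref{eqn:fox}) again, together with
$\partial_{a_i}\theta=-b_i$, we obtain
$$
\Tr D\equiv\sum_i|w_{b_i}a_i-w_{a_i}b_i|=|w|-|u|\equiv0\bmod|I|.
$$
\end{proof}

\section{Brackets of Trace Components}
\label{sec:morita}

In this section $m\ge3$ is odd, and $x$ and $y$ denote variable elements of $H$.
We write
$$
e\otimes e'=\sum_i(a_i\otimes b_i-b_i\otimes a_i),
$$
with the summation understood whenever $e$ and $e'$ occur in a word. Thus
$\theta=ee'$, $\langle x,e'\rangle e=x$ and $\langle x,e\rangle e'=-x$.

\subsection{The Trace Components}

Define a Lie element
$$
W(x)=\sum_{i=1}^g\sum_{s=0}^{m-1}(-1)^s
\big[\ad(x)^sa_i,\ad(x)^{m-1-s}b_i\big].
$$
Encode the word $x^re\,x^se'x^t$ by the monomial $\alpha^r\beta^s\gamma^t$. Then
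$W(x)$ is encoded by
$$
\sum_{s=0}^{m-1}(\beta-\alpha)^s(\beta-\gamma)^{m-1-s}
=\frac{(\beta-\alpha)^m-(\beta-\gamma)^m}{\gamma-\alpha}.
$$
Expanding the right hand side in powers of $\beta$ gives
\begin{equation}
\label{eqn:W}
W(x)=\sum_{r+s+t=m-1}(-1)^s\binom ms\,x^re\,x^se'x^t.
\end{equation}
Let $\mu_x$ be the derivation of $\L$ defined by
$$
\mu_x(y)=\ad(x)^my-\langle x,y\rangle W(x).
$$

\begin{lemma}
\label{lem:mu}
The derivation $\mu_x$ lies in $\h(m)$, and $\Tr\mu_x=(2g-2)|x^m|$.
\end{lemma}

\begin{proof}
We have $\mu_x(\theta)=[\mu_x(e),e']=[\ad(x)^me,e']+[W(x),x]$. The first term is
encoded by $(\alpha-\beta)^m+(\beta-\gamma)^m$ and the second by
$(\beta-\alpha)^m-(\beta-\gamma)^m$. They cancel. Next,
\begin{equation}
\label{eqn:ad}
\ad(x)^my=\sum_{s=0}^m(-1)^s\binom ms\,x^{m-s}y\,x^s.
\end{equation}
The term with $s=0$ contributes $2g|x^m|$ to the trace, and the others together
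contribute $-|x^m|$. In $\langle x,y\rangle W(x)$, only the terms of
(\ref{eqn:W}) with $t=0$ contribute, and their sum contributes $|x^m|$.
\end{proof}

So the $\mu_x$ span a copy of $S^mH$ in $\h(m)$ that is detected by the
trace.\footnote{It is the only copy. By the first fundamental theorem of
invariant theory, an equivariant map $S^mH\to\h(m)$ sends $x^m$ to a combination
of trees with leaves $e,e',x,\dots,x$. Each such tree is zero or
$\pm(e,\ad(x)^me')$.}

If $f(x,y)$ is a polynomial function with values in a vector space, define its
{\em contraction} by
$$
\lw f\rw=\big(\exp(\Delta)f\big)(0,0),\quad
\Delta=\sum_i\big(\nabla^x_{a_i}\nabla^y_{b_i}-\nabla^x_{b_i}\nabla^y_{a_i}\big),
$$
where $\nabla^x_v$ is the derivative with respect to $x$ in the direction $v$.
Concretely, one sums over all ways of matching the occurrences of $x$ with the
occurrences of $y$, and replaces each matched pair $x\otimes y$ by a copy of
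$e\otimes e'$. If $f$ has bidegree $(r,r)$, then
\begin{equation}
\label{eqn:wick}
\lw f(y,x)\rw=(-1)^r\lw f\rw,\quad
\lw\langle x,y\rangle f\rw=(2g+r)\lw f\rw.
\end{equation}
For every $f$ and every $c\in H$, we have
\begin{equation}
\label{eqn:wick2}
\lw\langle c,y\rangle f\rw=\lw\nabla^x_cf\rw.
\end{equation}
The last two identities are proved by considering the possible partners of the
displayed $y$.

\begin{definition}
{\em Morita's element} is $\nu_m=\lw\,[\mu_x,\mu_y]\,\rw\in\h(2m)$. It spans the
image of $(\Lambda^2S^mH)^\Sp$ under the bracket.
\end{definition}

\begin{theorem}
\label{thm:morita}
Suppose that $g\ge3$. For every odd $m\ge3$, the element $\nu_m$ does not
normalize $\m$, and so does not lie in $\m^\ar$. If $m\ge5$, then it does not
lie in $\m^\ar+\fj$.
\end{theorem}

By Lemmas~\ref{lem:normal}, \ref{lem:cocycle} and \ref{lem:closed}, it suffices
to find $\eta\in\h(1)$ such that $\eta(\Tr\nu_m)$ is non-zero when $m=3$, and is
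not in $|I|$ when $m\ge5$. This occupies the rest of the section.

\subsection{Reduction to Three Contractions}

By (\ref{eqn:cocycle}), Lemma~\ref{lem:mu} and (\ref{eqn:wick}),
$$
\Tr\nu_m=(4g-4)\lw\,\mu_x|y^m|\,\rw.
$$
Set $c=b_1$, and let $\delta$ be the derivation of $U$ that takes $v\in H$ to
the scalar $\langle c,v\rangle$. It kills all Lie elements of degree $\ge2$. It
therefore commutes with $\h^+$ and preserves $I$. Using (\ref{eqn:wick2}) and
Taylor's formula, we find that
\begin{align*}
\delta^{m-3}\lw\,\mu_x|y^m|\,\rw
&=\frac{m!}{6}\lw\langle c,y\rangle^{m-3}\mu_x|y^3|\,\rw\\
&=\frac{m!\,(m-3)!}{6}\lw\,\mu_{c+x}|y^3|\,\rw
=\frac{m!\,(m-3)!}{2}\,\Phi,
\end{align*}
where $\Phi=\lw\,|y^2\mu_{c+x}(y)|\,\rw$. It is thus enough to prove the
required statements with $\Phi$ in place of $\Tr\nu_m$.

Set
$$
A=\lw\,|y^2\ad(c+x)^my|\,\rw,\quad B=\lw\,|y^2W(c+x)|\,\rw.
$$
Only the part of $W(c+x)$ of degree 2 in $x$ and degree $m-3$ in $c$ contributes
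to $B$. So, by (\ref{eqn:wick}) and (\ref{eqn:wick2}), inserting the factor
$\langle x,y\rangle$ into $B$ multiplies it by $2g+2$, and inserting the factor
$\langle c,y\rangle$ multiplies it by $m-3$. Hence
\begin{equation}
\label{eqn:Phi}
\Phi=A-(2g+m-1)B.
\end{equation}

Say that two letters are {\em dual} if they are $a_i$ and $b_i$ for some $i$.
Every cyclic word that occurs in an element of $|I|$ has two adjacent dual
letters.

\subsection{The Case $m\ge5$}

Define $\eta\in\h(1)$ by
$$
\eta(a_1)=[b_3,a_1],\quad\eta(b_1)=[b_3,b_1],\quad\eta(a_3)=[a_1,b_1],
$$
with all other basis elements sent to zero. Set
$$
w_0=a_2a_2a_3b_2b_2b_3.
$$
The cyclic word $|c^{m-3}w_0b_3|$ has no adjacent dual letters. So this case of
Theorem~\ref{thm:morita} follows from the next result.

\begin{proposition}
The coefficient of $|c^{m-3}w_0b_3|$ in $\eta(\Phi)$ is
$$
-m(m-3)(3g+m-1).
$$
\end{proposition}

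\begin{proof}
The derivation $\eta$ preserves the ideal generated by $a_1$, so we may set
$a_1=0$. After this, contractions produce only letters of index $\ge2$. The
derivation $\eta$ kills these letters and takes $c^r$ to $b_3c^r-c^rb_3$. It
therefore preserves the number of maximal blocks of $c$'s in a cyclic word. On
words with one block it acts by
$$
\eta|c^{m-3}w|=|c^{m-3}wb_3|-|c^{m-3}b_3w|.
$$
Since $w_0$ does not begin with $b_3$, the coefficient we seek is that of
$|c^{m-3}w_0|$ in $\Phi$.

We extract the terms of $A$ and $B$ with a single block. In (\ref{eqn:ad}) the
block can lie on either side of $y$. So these terms of $A$ are
$|c^{m-3}\lw A'\rw|$, where
$$
A'=\sum_{p+q+s=3}(-1)^s\binom ms
\big(x^qy\,x^syy\,x^p-x^qyy\,x^sy\,x^p\big).
$$
In (\ref{eqn:W}) the block can lie before $e$, after $e'$, or between them. So
these terms of $B$ are $|c^{m-3}\lw B'\rw|$, where
\begin{multline*}
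B'=\sum_{p+q+r+s=2}\Big[(-1)^s\binom ms
\big(x^qe\,x^se'x^ryy\,x^p+x^qyy\,x^re\,x^se'x^p\big)\\
+(-1)^{p+q}\binom m{3-p-q}\,x^qe'x^ryy\,x^se\,x^p\Big].
\end{multline*}

For a word $w$ in these sums, let $\epsilon(w)$ be the coefficient of $w_0$ in
$\lw w\rw$. There are just two ways of pairing the six positions of $w_0$ into
dual letters, namely $(14)(25)(36)$ and $(15)(24)(36)$. One of these contributes
to $\epsilon(w)$ if it pairs each $x$ with a $y$, and $e$ with $e'$. Its
contribution is the product of a sign $-1$ for each pair in which $y$ precedes
$x$ or $e'$ precedes $e$. The words with $\epsilon(w)\ne0$ are as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}[t]{c|c|r}
w&\text{coefficient in }A'&\epsilon(w)\\ \hline
yxyyxx&-m&1\\
xyyxyx&m&1\\
xyxxyy&\binom m2&-1\\
yxxxyy&-\binom m3&-1\\
yyxxxy&\binom m3&2
\end{array}
\qquad
\begin{array}[t]{c|c|r}
w&\text{coefficient in }B'&\epsilon(w)\\ \hline
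exxe'yy&\binom m2&1\\
xexe'yy&-m&1\\
yyexxe'&\binom m2&2\\
e'yyexx&m&-1\\
xe'yyex&m&1\\
xxe'yye&m&-2\\
e'xyyex&-\binom m2&1\\
e'yyxex&-\binom m2&-1
\end{array}
$$
So the coefficients of $|c^{m-3}w_0|$ in $A$ and in $B$ are
$$
3\binom m3-\binom m2=\frac{m(m-1)(m-3)}2\quad\text{and}\quad
3\binom m2-3m=\frac{3m(m-3)}2.
$$
By (\ref{eqn:Phi}), its coefficient in $\Phi$ is
$$
\frac{m(m-3)}2\big(m-1-3(2g+m-1)\big)=-m(m-3)(3g+m-1).
$$
\end{proof}

\subsection{The Case $m=3$}

A perfect matching of $\{1,\dots,6\}$ defines an element of $|U|$: for each
pair, put $e$ in the earlier position and $e'$ in the later one. Rotating the
matching by one step changes the sign of this element. So the matchings that are
invariant under a half turn give zero. Every other matching is a rotation of
$(12)(34)(56)$ or of $(12)(35)(46)$. Denote the elements defined by these two by
$C_1$ and $C_2$.

By (\ref{eqn:ad}) and (\ref{eqn:wick}),
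$$
A=3\lw\,|yyxyxx|-|yyxxyx|\,\rw=6\lw\,|yyxyxx|\,\rw.
$$
Of the six matchings in the last contraction, $(13)(25)(46)$ and $(16)(25)(34)$
contribute zero, $(16)(23)(45)$ contributes $C_1$, and each of the other three
contributes $C_2$. So $A=6C_1+18C_2$. By (\ref{eqn:W}),
$$
W(x)=3\,exxe'-3\,exe'x-3\,xexe'+ee'xx+xxee'+xee'x.
$$
For these six words $w$, the values of $\lw\,|wyy|\,\rw$ are
$$
0,\quad-C_2,\quad-C_2,\quad C_2,\quad C_2,\quad-C_1-C_2.
$$
So $B=7C_2-C_1$, and (\ref{eqn:Phi}) gives\footnote{As a check, this formula
vanishes when $g=1$, where $C_1=C_2$. It must do so, as $\mu_x=0$ in genus one.}
$$
\Phi=(2g+8)C_1+(4-14g)C_2.
$$

Now define $\eta\in\h(1)$ by
$$
\eta(b_1)=[a_2,a_3],\quad\eta(b_2)=[a_3,a_1],\quad\eta(b_3)=[a_1,a_2],
$$
with all other basis elements sent to zero. It kills $C_1=|\theta^3|$. We have
$C_2=|\theta\omega|$, where $\omega\in H^{\otimes4}$ is the tensor defined by
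the matching $(13)(24)$. Hence $\eta(C_2)=|\theta\,\eta(\omega)|$. Set
$w=b_1a_2a_1a_3a_1$. The cyclic word $|a_2b_2w|$ has exactly one pair of
adjacent dual letters, so its coefficient in $\eta(C_2)$ is the coefficient of
$w$ in $\eta(\omega)$. The words whose image under $\eta$ involves $w$ are
$$
b_1b_3a_3a_1,\quad b_1a_2b_2a_1,\quad b_1a_2a_1b_2.
$$
Only the last of these occurs in $\omega$, and it contributes $-1$. Therefore
$\eta(\Phi)=(4-14g)\eta(C_2)\ne0$. This completes the proof of
Theorem~\ref{thm:morita}. $\Box$

\begin{corollary}
For all $g\ge3$ and all odd $m\ge3$, Morita's element $\nu_m$ spans a trivial
representation in the arithmetic Johnson cokernel $\h(2m)/\m^\ar(2m)$. In
particular, it is non-zero. $\Box$
\end{corollary}

\end{document}
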